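# Generation of arbitrarily correlated Gaussian noises with nearly minimal memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to logarithmic terms, the memory needed to generate step by step a Gaussian noise with any prescribed nonsingular covariance. It is fixed by the canonical correlations between past and future, and it can be smaller by a power of the trajectory length than the memory of any linear algorithm. Short and long range correlations are worked out as examples.

## I. Introduction

A simulation of Langevin dynamics uses its noise one value at a time. If the noise is correlated, some information must be carried from each step to the next, separately for every independently driven particle. It is natural to ask how small this information can be.

The spectral method of Romero and Sancho [1], which builds on Ref. [2], handles a wide class of short and long range correlations, but it stores all $N$ values of the trajectory. So do circulant embedding [3], which is exact when the embedding is nonnegative, and the exact recursion of Ref. [4]. Short linear recursions approximate many correlations well [5,6]. Streaming generators are compared in Ref. [7], and space bounds for online convolution are proved in Ref. [8]. All these generators are linear. An exact linear generator needs at least as many real registers as the rank of the covariance between past and future, typically $N/2$.

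Without linearity, the least memory of a process is known as its generative complexity [9]. It is at least Wyner's common information [10] between past and future, which is known for Gaussian vectors [11]. Exact simulation from a single discrete shared variable has also been studied [12,13], but the general bound of Ref. [12] has an overhead of order $N^2$ for $N$ variables. We know of no earlier sequential generator that approaches the lower bound for general Gaussian noises.

Here we construct one. Let $\rho_i(t)$ be the canonical correlations between $(\eta_1,\dots,\eta_t)$ and $(\eta_{t+1},\dots,\eta_N)$, and put

$$C_t=\sum_i\operatorname{artanh}\rho_i(t),\qquad C=\max_t C_t. \tag{1}$$

Our main result is that, **for every positive definite covariance, the least memory $M$ of an exact generator satisfies**

$$C\ \le\ M\ \le\ K\,(C+\log N)\log N, \tag{2}$$

**where $K$ is an absolute constant.** No stationarity, decay or bound on the condition number is assumed. The factor $\log N$ multiplying $C$ cannot be reduced in general.

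The exact generator is an existence result. We also give an explicit polynomial time algorithm whose whole trajectory has total variation error at most $\varepsilon\le1/2$, and which stores at most

$$K\,[C+\log(N/\varepsilon)]\,\log(N/\varepsilon)\,\log N \tag{3}$$

bits.

Section II reviews linear generators, derives (2) and (3), and treats short and long range correlations. Section III gives two applications: a polynomial saving over all linear methods, and a noise for which the upper bound in (2) is sharp. Conclusions are in Section IV.

## II. Sequential Algorithms for Gaussian Noises

### A. Linear generators and the general lower bound

Let $\eta=(\eta_1,\dots,\eta_N)$, $N\ge2$, be centered and Gaussian with covariance $\Gamma\succ0$. For a stationary noise, $\Gamma_{st}=\gamma(|s-t|)$, with time measured in steps. Brackets denote averages, $H$ is Shannon entropy, $\mathcal I$ is mutual information, and logarithms are natural. The absolute constant $K$ may change from line to line.

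A *generator* has a state $S_t$ in a countable set. It starts from a random $S_0$, and at step $t$ it draws $(\eta_t,S_t)$ from a law that depends only on $t$ and $S_{t-1}$. Earlier outputs and earlier random numbers can be reused only if they are stored in the state. Fixed tables computed from $\Gamma$ are common to all trajectories and are not counted.

The *memory* of a generator is $\max_tH(S_t)$, and $M$ is its infimum over generators whose output has exactly the law of $\eta$. We prove upper bounds by bounding the mean length of a prefix-free binary description of the state.

A *linear generator* has instead a state $s_t\in\mathbb R^d$, and $(\eta_t,s_t)$ is a linear function of $s_{t-1}$ and fresh Gaussian numbers. Let $\Xi_t$ be the block of $\Gamma$ that couples the times $\le t$ to the times $>t$. This block factors through $s_t$, so exactness requires

$$d\ge\operatorname{rank}\Xi_t. \tag{4}$$

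Let $\mathcal H_{ab}$ be the span of $\eta_{a+1},\dots,\eta_b$, and let $\Gamma_{ab}$ be their covariance. The $\rho_i(t)\in(0,1)$ are the nonzero singular values of $\Gamma_{0t}^{-1/2}\Xi_t\Gamma_{tN}^{-1/2}$, and $C_0=C_N=0$. The singular vectors give two orthonormal families, $U_i\in\mathcal H_{0t}$ and $V_i\in\mathcal H_{tN}$ with $1\le i\le r$, such that

$$\langle xy\rangle=\sum_i\rho_i\langle xU_i\rangle\langle yV_i\rangle,\qquad x\in\mathcal H_{0t},\ y\in\mathcal H_{tN}. \tag{5}$$

If the two diagonal blocks are replaced by their Schur complements, the singular values become $\rho_i/(1-\rho_i^2)\ge\operatorname{artanh}\rho_i$. When $f_-I\preceq\Gamma\preceq f_+I$, these complements are at least $f_-I$. Writing $\|\cdot\|_1$ for the sum of singular values, we obtain

$$\|\Xi_t\|_1/f_+\ \le\ \sum_i\rho_i(t)\ \le\ C_t\ \le\ \|\Xi_t\|_1/f_-. \tag{6}$$

Thus (2) replaces the rank in (4) by a trace norm.

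**a.1. Exact generators.** The lower bound in (2) follows from Refs. [10,11], and we include a short proof. Let $a_i$ and $b_i$ be the mean conditional variances of $U_i$ and $V_i$ given $S_t$. Past and future are independent given $S_t$, so

$$a_i+b_i\le\langle(U_i-V_i)^2\rangle=2(1-\rho_i).$$

Hence $a_ib_i\le(1-\rho_i)^2$. Since a Gaussian has the largest entropy for a given variance,

$$H(S_t)\ge\mathcal I(S_t;U,V)\ge\frac12\sum_i\log\frac{1-\rho_i^2}{a_ib_i}\ge C_t.$$

**a.2. Approximate generators.** A generator with total variation error $\varepsilon$ still obeys

$$H(S_t)\ge\frac1\pi\sum_i\rho_i(t)-\varepsilon N-1. \tag{7}$$

To see this, let $u,u'\in\{\pm1\}^r$ be the signs of $U,V$ evaluated on its output, and let $\bar u,\bar u'$ be their means given $S_t$. The Gaussian sign correlation is $(2/\pi)\arcsin\rho_i$, so

$$\frac2\pi\sum_i\rho_i-2\varepsilon r\le\langle\bar u\cdot\bar u'\rangle\le\tfrac12\langle|\bar u|^2\rangle+\tfrac12\langle|\bar u'|^2\rangle.$$

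The law of $u$ is within $\varepsilon$ of uniform. Pinsker's inequality and the continuity bound for entropy give

$$\tfrac12\langle|\bar u|^2\rangle\le r\log2-H(u|S_t)\le H(S_t)+(\varepsilon r+1)\log2.$$

The same holds for $u'$, and (7) follows from $r\le N/2$.

### B. Hierarchical method

We split the noise into independent contributions attached to nested time intervals. The essential point is that each contribution has information content $O(C)$, however deep its interval lies. The coordinates used below are those of balanced realization theory [14]. The new ingredient is the determinant estimate in (10).

**b.1. A covariance for each interval.** For $x\in\mathcal H_{0t}$ and $y\in\mathcal H_{tN}$, define

$$(\alpha_tx)_i=\sqrt{\rho_i}\,\langle xU_i\rangle,\qquad(\alpha'_ty)_i=\sqrt{\rho_i}\,\langle yV_i\rangle.$$

Both maps are onto $\mathbb R^r$. Set $D_t(x)=\langle x^2\rangle-|\alpha_tx|^2$ and $E_t(y)=\langle y^2\rangle-|\alpha'_ty|^2$. By (5), $\langle xy\rangle=\alpha_tx\cdot\alpha'_ty$, so

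$$\langle(x+y)^2\rangle=D_t(x)+E_t(y)+|\alpha_tx+\alpha'_ty|^2. \tag{8}$$

For $w\in\mathcal H_{ab}$, let

$$G_{ab}(w)=\inf_{x\in\mathcal H_{0a},\ y\in\mathcal H_{bN}}\big[\langle(x+w+y)^2\rangle-D_a(x)-E_b(y)\big]. \tag{9}$$

We show below that the bracket is a nonnegative quadratic form. Therefore $G_{ab}$ is a quadratic form too, and we identify it with its matrix in the basis $\eta_{a+1},\dots,\eta_b$. Clearly $G_{ab}\preceq\Gamma_{ab}$ and $G_{0N}=\Gamma$. We claim that

$$G_{ab}\succeq G_{am}\oplus G_{mb}\quad(a<m<b),\qquad \det G_{ab}\ge e^{-4(C_a+C_b)}\det\Gamma_{ab}. \tag{10}$$

For the first inequality, split $w=w_1+w_2$ at $m$. By (8), the bracket in (9) is at least

$$[D_m(x+w_1)-D_a(x)]+[E_m(w_2+y)-E_b(y)].$$

Choose $y'\in\mathcal H_{mN}$ with $\alpha'_my'=-\alpha_m(x+w_1)$. Then (8) gives $D_m(x+w_1)=\langle(x+w_1+y')^2\rangle-E_m(y')$. The first term is therefore at least $G_{am}(w_1)$. In the same way, the second is at least $G_{mb}(w_2)$.

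**b.2. The determinant estimate.** Use orthonormal coordinates on $\mathcal H_{ab}$, and put $\Sigma_t=\operatorname{diag}\rho_i(t)$. Let $p=\alpha_ax$ and $q=\alpha'_by$. Let $P$ and $Q$ be the restrictions of $\alpha'_a$ and $\alpha_b$ to $\mathcal H_{ab}$.

If $p=0$, then $x$ is uncorrelated with $\mathcal H_{aN}$, so $\alpha_bx=0$. Thus $\alpha_bx=Wp$ for some matrix $W$. The bracket in (9) equals $F(I,I)$, where

$$
\begin{aligned}
F(X,Y)&=|w|^2+2p\cdot Pw+2q\cdot(Qw+Wp)+p\cdot Xp+q\cdot Yq\\
&=|w+P^Tp+Q^Tq|^2+\begin{pmatrix}p\\q\end{pmatrix}^{T}\begin{pmatrix}X-R_a&Z^T\\Z&Y-R_b\end{pmatrix}\begin{pmatrix}p\\q\end{pmatrix}.
\end{aligned} \tag{11}
$$

Here $R_a=PP^T$, $R_b=QQ^T$ and $Z=W-QP^T$.

The quantity $F(\Sigma_a^{-1},\Sigma_b)$ is the variance of

$$\sum_i\frac{p_i}{\sqrt{\rho_i(a)}}\,U_i(a)+w+\sum_i\sqrt{\rho_i(b)}\,q_i\,U_i(b),$$

so it is nonnegative. Exchanging past and future gives $F(\Sigma_a,\Sigma_b^{-1})\ge0$. Taking $w=-P^Tp-Q^Tq$, we see that the block matrix in (11) is positive semidefinite for both choices of $(X,Y)$.

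We now use the matrix geometric mean $X\#Y=X^{1/2}(X^{-1/2}YX^{-1/2})^{1/2}X^{1/2}$, extended to semidefinite matrices by decreasing limits. It is symmetric in its arguments and has the following two properties [15]:

$$\begin{pmatrix}X&X\#Y\\X\#Y&Y\end{pmatrix}\succeq0,$$

$$\begin{pmatrix}X_j&Z^T\\Z&Y_j\end{pmatrix}\succeq0\ \ (j=1,2)\quad\Longrightarrow\quad\begin{pmatrix}X_1\#X_2&Z^T\\Z&Y_1\#Y_2\end{pmatrix}\succeq0.$$

At each endpoint $a$ and $b$, define $J=(\Sigma^{-1}-R)\#(\Sigma-R)$ and $\Delta=I-R-J$. The second property gives

$$F(I,I)\ge|w+P^Tp+Q^Tq|^2+p\cdot\Delta_ap+q\cdot\Delta_bq. \tag{12}$$

The first property, applied to $J$ and tested on vectors $(\Sigma z,-z)$, gives

$$\Sigma\Delta+\Delta\Sigma\succeq(I-\Sigma)R(I-\Sigma). \tag{13}$$

Testing (13) on the eigenvectors of $\Delta$ shows that $\Delta\succeq0$. Hence $F(I,I)\ge0$, as asserted in b.1.

Inequality (13) remains true for $\Delta^\theta=\Delta+\theta I$ with $\theta>0$. It can then be rewritten as

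$$(I+\Sigma)\Delta^\theta(I+\Sigma)\succeq(I-\Sigma)(\Delta^\theta+2R)(I-\Sigma).$$

Taking determinants, we find for $t=a,b$

$$\det\big(I+(\Delta_t^\theta)^{-1}R_t\big)\le\prod_i\Big(\frac{1+\rho_i(t)}{1-\rho_i(t)}\Big)^2=e^{4C_t}. \tag{14}$$

Add $\theta(|p|^2+|q|^2)$ to both sides of (12) and minimize over $p$ and $q$. The right side becomes the quadratic form with matrix

$$\big(I+P^T(\Delta_a^\theta)^{-1}P+Q^T(\Delta_b^\theta)^{-1}Q\big)^{-1}.$$

For $X,Y\succeq0$ one has $\det(I+X+Y)\le\det(I+X)\det(I+Y)$. By (14), the determinant of this matrix is therefore at least $e^{-4(C_a+C_b)}$. The minimized left side decreases to $G_{ab}$ as $\theta\to0$. This completes the proof of (10).

**b.3. Decomposition of the noise.** Rescale so that $\langle\eta_t^2\rangle=1$, which changes neither $C$ nor $M$. Bisect $(0,N]$ repeatedly, as evenly as possible, down to single times. There are $N-1$ bisected intervals, and each time belongs to at most $\lceil\log_2N\rceil$ of them.

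For $v=(a,b]$ bisected at $m$, put $G_v=G_{ab}$ and $B_v=G_{am}\oplus G_{mb}$. By (10), there is a square matrix $A_v$ with

$$G_v=B_v+A_vA_v^T,\qquad A_v^TB_v^{-1}A_v=\operatorname{diag}(\lambda_i).$$

Equation (10), the bound $G_{ab}\preceq\Gamma_{ab}$ and Fischer's inequality $\det\Gamma_{ab}\le\det\Gamma_{am}\det\Gamma_{mb}$ yield

$$\sum_i\log(1+\lambda_i)=\log\frac{\det G_v}{\det B_v}\le16C. \tag{15}$$

At a single time, $\sigma_t^2=G_{t-1,t}\ge e^{-8C}$. Consequently $\Gamma$ and all the $B_v$ are at least $e^{-8C}I$.

The covariances telescope. With independent standard Gaussian vectors $\xi_v$ and numbers $z_t$, the noise is represented exactly by

$$\eta_t=\sigma_tz_t+\sum_{v\ni t}(A_v\xi_v)_t. \tag{16}$$

We write $y_v$ for the part of (16) on $v$ that comes from the $z_t$, from $v$ and from its subintervals. It has covariance $G_v$.

Call a mode *weak* if $\lambda_i\le1/40$, and *strong* otherwise. By (15), each interval has at most $KC$ strong modes. It may have of order $N$ weak modes, but their $\lambda_i$ sum to at most $17C$.

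**b.4. The explicit algorithm.** The weak amplitudes need not be fully independent. Fix an even integer $k$ and a prime $\kappa>N$, and let $\Phi$ be the standard normal distribution function. On entering an interval $v$, proceed as follows.

1. Draw a uniformly random polynomial of degree less than $k$ modulo $\kappa$. For a weak mode $i$, set $\kappa_i=\kappa$ and let $n_i\in\{0,\dots,\kappa-1\}$ be the value of the polynomial at $i$.
2. For a strong mode $i$, set $\kappa_i=\lceil(1+\lambda_i)\kappa\rceil$ and draw $n_i$ uniformly from $\{0,\dots,\kappa_i-1\}$.
3. Store only the polynomial and the strong $n_i$, and erase them on leaving $v$.

At each time, output (16) with a fresh $z_t$ and with the amplitudes $\xi_i=\Phi^{-1}((n_i+\frac12)/\kappa_i)$.

To bound the error, first replace each $\frac12$ by an independent uniform number in $(0,1)$. The amplitudes are then standard Gaussians, and any $k$ of the weak ones are independent [16]. We use moment matching, as is customary for Gaussian mixtures [17].

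Consider one interval, and suppose its two halves are generated exactly. After whitening by $B_v$, the only coordinates with an incorrect law are those of $m+z$. Here $m=(\sqrt{\lambda_i}\,\xi_i)_{\rm weak}$, and $z$ has the standard Gaussian density $\phi$. The density of $m+z$ at $y$ is $\phi(y)\langle e^u\rangle$, where $u=m\cdot y-|m|^2/2$.

Let $T$ be the Taylor polynomial of $e^u$ of degree $k-1$. Since $k$ is even,

$$T(u)\le e^u,\qquad e^u\,\mathbf 1_{u\le k}\le T(u)+e^ku^k/k!.$$

Polynomials of degree at most $k$ in $u$ have the same averages as under full independence. Put $\mu=\langle(m\cdot z-|m|^2/2)^k\rangle$. The part of the density with $u\le k$ then exceeds the correct density by a function whose integral is at most $e^k\mu/k!$. The remaining part has mass $\Pr(m\cdot z+|m|^2/2>k)$, which is at most $\mu/k^k$ by the symmetry $z\to-z$.

We may compute $\mu$ with independent amplitudes. The inequality $(4u)^k/k!\le\cosh4u$ gives

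$$\frac{4^k\mu}{k!}\le\big\langle e^{10|m|^2}\big\rangle=\prod_{\rm weak}(1-20\lambda_i)^{-1/2}\le e^{340C}.$$

The total variation error is thus at most $2(e/4)^ke^{340C}$.

Now restore the value $\frac12$. The distribution function of $\xi_i$ changes by at most $\min(1/2\kappa_i,\Phi,1-\Phi)$. The rounding is monotone, so the mean absolute change of $\xi_i$ is at most the integral of this bound, which is at most $K\kappa_i^{-1/2}$. The additional error is at most

$$K\sum_i\sqrt{\lambda_i/\kappa_i}\le KN\kappa^{-1/2}.$$

By induction on the tree, the errors of the $N-1$ intervals add. Their sum is at most $\varepsilon$ for $k$ of order $C+\log(N/\varepsilon)$ and $\kappa$ of order $N^4/\varepsilon^2$. By (15), each active interval stores $O((k+C)\log\kappa)$ bits. This proves (3).

A step takes $O(Nk)$ arithmetic operations and evaluations of $\Phi^{-1}$. The shared tables have $O(N^2)$ entries and are obtained from $O(N)$ standard matrix factorizations.

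### C. Exact generation

We first produce a density of mass close to one that lies below the target at every point. We then generate the small remainder separately. The use of truncated random codebooks for such domination comes from Ref. [13], and the use of dyadic cubes from Ref. [12]. Our task is to carry out the truncation sequentially with little memory.

Write $\phi_G$ for the centered Gaussian density of covariance $G$, and set $L=C+\log N$ and $\delta=1/(10N^3)$.

**c.1. A score for each interval.** Fix $v$ and drop its index. The ratio

$$\ell(\xi,y)=\phi_B(y-A\xi)/\phi_G(y)$$

has average one over standard Gaussian $\xi$. In coordinates $\tilde y$ that whiten $B$ and diagonalize $G$,

$$\log\ell=\sum_i\Big[\tfrac12\log(1+\lambda_i)+\sqrt{\lambda_i}\,\xi_i\tilde y_i-\frac{\lambda_i\xi_i^2}{2}-\frac{\lambda_i\tilde y_i^2}{2(1+\lambda_i)}\Big].$$

Maximize over $\tilde y_i$ for the strong modes, and drop the two negative terms for the weak ones. This gives

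$$\log\ell\le8C+s,\qquad s=\tfrac12\sum_{\rm strong}\xi_i^2+\sum_{t\in v}c_ty_t,\qquad c=B^{-1}A\,\xi_{\rm weak}. \tag{17}$$

Here $\xi_{\rm weak}$ is $\xi$ with its strong entries set to zero.

Under the exact law (16), with $y=y_v$, the numbers $\tilde y_i-\sqrt{\lambda_i}\,\xi_i$ are standard Gaussians, independent of each other and of $\xi$. Therefore

$$\langle e^{s/4}\rangle=\prod_{\rm strong}(4/3)^{1/2}\prod_{\rm weak}(1-9\lambda_i/16)^{-1/2}\le\prod_i(1+\lambda_i)^6\le e^{96C}.$$

Moreover, $\langle c_t^2\rangle\le\|B^{-1}\|\le e^{8C}$ and $\langle y_t^2\rangle\le1$. With $s_0=384C+4\log(1/\delta)$, Markov's inequality gives

$$\Pr(s>s_0)\le\delta,\qquad\Pr(|c_ty_t|>e^{4C}/\delta)\le\delta. \tag{18}$$

**c.2. Codebooks.** For each interval, draw $n$ independent standard Gaussian vectors $\xi^1,\dots,\xi^n$. They will become fixed tables. Put $\ell_0=e^{8C+s_0+1}$.

The sets $\{\xi:\ell(\xi,y)>u\}$, as $y$ and $u$ vary, are half-spaces in the variables $(\xi,\sum_i\lambda_i\xi_i^2)$. Their Vapnik–Chervonenkis dimension is thus at most $N+2$. By the Vapnik–Chervonenkis inequality [18], all their empirical frequencies are within $\theta$ of their probabilities, except with probability at most

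$$8(n+1)^{N+2}e^{-n\theta^2/32}.$$

For $\theta=\delta/(2\ell_0)$, some $n\le e^{KL}$ makes this less than $1/(4N)$. We now use the identity

$$\ell\,\mathbf 1_{\ell\le\ell_0}=\int_0^{\ell_0}(\mathbf 1_{\ell>u}-\mathbf 1_{\ell>\ell_0})\,du$$

together with (17). With probability at least $3/4$, the codebooks satisfy, for all intervals and all $y$,

$$\frac1n\sum_{j=1}^n\phi_B(y-A\xi^j)\,\mathbf 1_{s(\xi^j,y)\le s_0+1}\le(1+\delta)\,\phi_G(y). \tag{19}$$

**c.3. A trial run.** Let $j_0=\lceil KL\rceil$ with $K$ large enough. Run (16), choosing $\xi_v$ uniformly from its codebook on entering $v$. For each active interval, store this label and a running sum of the terms $c_ty_t$, each rounded up to a multiple of $1/N$. These terms can be computed from the current labels and $z_t$.

Abort the run if any of the following occurs:

- a term has $|c_ty_t|>e^{4C}/\delta$;
- an output falls outside $[-j_0,j_0)$;
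- the rounded score of a completed interval exceeds $s_0+1$.

Each label and each running sum takes at most $e^{KL}$ values. The state therefore needs $O(L\log N)$ bits.

Averaged over the codebooks, the run without its abort rule has the exact law (16). Rounding raises a score by at most one. By (18) and the Gaussian tail bound, the mean abort probability is at most $2N^2\delta$. With probability at least $1/2$, the codebooks then give an abort probability of at most $4N^2\delta$. Fix codebooks that have this property and satisfy (19).

Let $g_v$ be the density of $y_v$ on the event that the true scores of $v$ and all its subintervals are at most $s_0+1$. If $v'$ and $v''$ are the halves of $v$, then

$$g_v(y)=\frac1n\sum_j(g_{v'}\otimes g_{v''})(y-A\xi^j)\,\mathbf 1_{s(\xi^j,y)\le s_0+1}.$$

Induction with (19) gives $g_v\le(1+\delta)^{|v|-1}\phi_{G_v}$. Because we rounded up, a run that survives has all true scores at most $s_0+1$. The density $g$ of the output on survival therefore satisfies

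$$g\le(1+\delta)^{N-1}\phi_\Gamma,\qquad\int g\ge1-4N^2\delta. \tag{20}$$

**c.4. Removing the error.** Divide $[-j,j)^N$ into dyadic cubes of side $2^{-j}$. Let $\psi_j$ equal the infimum of $\phi_\Gamma$ on each cube, and zero outside the box. Then $\psi_j$ increases to $\phi_\Gamma$. Since $\|\Gamma^{-1}\|\le e^{8C}$, the variation of $\log\phi_\Gamma$ on a cube is at most $d_j=e^{8C}Nj2^{-j}$. Hence

$$1-\int\psi_j\le d_j+2Ne^{-j^2/2}. \tag{21}$$

Our choice of $j_0$ ensures $d_{j_0}\le\delta$.

Modify the trial run by replacing each output with a uniform point in its dyadic interval of length $2^{-j_0}$. This needs no memory, and it replaces $g$ by its average $\bar g$ over cubes. By (20), the function $g_*=e^{-N\delta}\bar g$ satisfies $g_*\le\psi_{j_0}$ and $\int g_*\ge1-1/(2N)$. We thus have a decomposition into nonnegative terms:

$$\phi_\Gamma=g_*+(\psi_{j_0}-g_*)+\sum_{j>j_0}(\psi_j-\psi_{j-1}). \tag{22}$$

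The exact generator begins by choosing one term of (22), with probability equal to its mass.

If it chooses $g_*$, it performs the modified trial run conditioned on survival. This is again a generator with the same states. Each transition is multiplied by the survival probability of the new state and divided by that of the old state.

Every other term is a mixture of uniform laws on cubes of some level $j$. In that case the generator chooses a cube, stores its name in $O(Nj)$ bits, and outputs independent uniform coordinates.

The second term of (22) has mass at most $1/(2N)$, so it adds $O(j_0)=O(L)$ to the mean description length. By (21), the later terms together add $O(1)$. The mean length is therefore $O(L\log N)$ at every time, and the output density is exactly $\phi_\Gamma$. This completes the proof of (2).

### D. Short range correlations

For a stationary noise, listing the past backwards makes $\Xi_t$ the Hankel matrix with entries $\gamma(i+j-1)$. Splitting it into rows gives

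$$\|\Xi_t\|_1\le\sum_{i=1}^N\Big(\sum_{j\ge i}\gamma(j)^2\Big)^{1/2}. \tag{23}$$

In (6) we may take $f_-$ and $f_+$ to be lower and upper bounds for the spectrum $f(\omega)=\sum_t\gamma(|t|)e^{i\omega t}$. From here on, implied constants may depend on $\gamma$.

Consider the Gaussian correlation $\gamma(t)=e^{-t^2/2\tau^2}$ of Ref. [1]. Its spectrum is a periodized Gaussian, hence strictly positive, and the right side of (23) is bounded. Thus $C=O(1)$, and $O(\log^2N)$ bits suffice for exact generation.

On the other hand, $\Xi_t$ is a Vandermonde matrix with distinct nodes, up to scaling of its rows and columns. By (4), an exact linear generator needs $\lfloor N/2\rfloor$ real registers.

### E. Long range correlations

For the power law $\gamma(t)=(t+t_0)^{-\beta}$ of Ref. [1], with $0<\beta<1$ and $t_0>0$, we show that

$$C=\frac{1-\beta}{4}\log N+O(1). \tag{24}$$

We have $\gamma(t)=\int_0^\infty e^{-st}\nu(ds)$, with $\nu(ds)\propto s^{\beta-1}e^{-st_0}ds$. This mixture of Ornstein–Uhlenbeck correlations has $f_->0$, and its square Hankel matrices are positive definite.

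Let $b_n$ be the value of $C_t$ at the middle of a window of length $2n$. Canonical correlations do not decrease when past and future are enlarged. Hence $b_n$ is nondecreasing and $b_{\lfloor N/2\rfloor}\le C\le b_N$.

Let $T=(\gamma(|i-j|))$ and $\Xi=(\gamma(i+j-1))$ be $n\times n$. Since $\Xi\succ0$,

$$e^{2b_n}=\det(T+\Xi)/\det(T-\Xi).$$

The matrices $T+\Xi$ and $T-\Xi$ are the Gram matrices, for the spectral measure, of $\sqrt2\cos((i-\frac12)\omega)$ and $\sqrt2\sin((i-\frac12)\omega)$ respectively. Put $x=\cos\omega$ with $0\le\omega\le\pi$. These functions are $\sqrt{1\pm x}$ times polynomials in $x$ of degree $i-1$ and leading coefficient $2^{i-1}$. If $\pi_n$ are the orthonormal polynomials in $x$ and $J_n$ is their $n\times n$ Jacobi matrix, it follows that

$$e^{2b_n}=\frac{\det(I+J_n)}{\det(I-J_n)}=\left|\frac{\pi_n(-1)}{\pi_n(1)}\right|. \tag{25}$$

Let $\Theta_m^\pm=\sum_{j\le m}\pi_j(\pm1)^2$. By the extremal property of these sums, $\Theta_m^\pm$ is the maximum of $(h\cdot e_\pm)^2/(h\cdot\Gamma h)$ over symmetric vectors $h$ on $[-m,m]$. Here $(e_\pm)_t=(\pm1)^t$, and $\Gamma$ is the covariance on that window.

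Since $\gamma$ decreases, $e_-\cdot\Gamma e_-\le(2m+1)\gamma(0)$. Together with $\Gamma\succeq f_-I$, this gives $\Theta_m^-\asymp m$.

Similarly, $e_+\cdot\Gamma e_+=O(m^{2-\beta})$. The Ornstein–Uhlenbeck covariance $\Gamma_s$ has

$$e_+\cdot\Gamma_s^{-1}e_+=1+2m\tanh(s/2),$$

which is at most $2$ for $s\le1/m$. Hence $\Gamma\succeq\frac12\nu([0,1/m])\,e_+e_+^T$, and $\Theta_m^+\asymp m^\beta$.

By (25) and the monotonicity of $b_n$, for $m>n$,

$$\Theta_n^-\le e^{4b_n}\Theta_n^+,\qquad\Theta_m^-\ge e^{4b_n}(\Theta_m^+-\Theta_n^+).$$

Taking $m$ to be a large fixed multiple of $n$ gives $e^{4b_n}\asymp n^{1-\beta}$, which proves (24).

Thus no exact generator of this noise has bounded memory, but $O(\log^2N)$ bits suffice. An exact linear generator again needs $\lfloor N/2\rfloor$ registers.

## III. Applications

The correlations considered so far are smooth and can be well approximated by short linear recursions. We now treat (i) irregular correlations, where the saving persists against approximate linear generators, and (ii) a diffusion problem that requires the logarithmic factor in (2).

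### A. Correlations with a power law envelope

Assume only that the spectrum is bounded away from zero and that

$$|\gamma(t)|=O(t^{-\beta}),\qquad \tfrac12<\beta<\tfrac32.$$

The signs and oscillations of $\gamma$ are arbitrary. Equations (2), (6) and (23) give

$$M=O(N^{3/2-\beta}\log N). \tag{26}$$

The exponent is optimal. Let $\epsilon_t=\pm1$ be the Rudin–Shapiro sequence, which satisfies $|\sum_{t<2^j}\epsilon_te^{i\omega t}|\le2^{(j+1)/2}$ for all $\omega$ [19]. Set

$$\gamma(0)=1,\qquad\gamma(t)=A\,2^{-j\beta}\,\epsilon_{t-2^j}\quad(2^j\le t<2^{j+1}). \tag{27}$$

For small $A>0$, the spectrum lies between $1/2$ and $3/2$.

Choose a power of two $n$ with $N/8<n\le N/4$. At the middle cut, let $Y$ be the submatrix of $\Xi_t$ with both indices in $(n,2n]$. Its lags lie in one dyadic block, so its entries are $\pm a$ with $a=A(2n)^{-\beta}$. The operator norm of a Hankel matrix is at most the supremum of its symbol. With $\|\cdot\|_F$ the Frobenius norm, we get

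$$\|Y\|\le2a\sqrt n,\qquad\|Y\|_F=an,\qquad\|Y\|_1\ge\frac{\|Y\|_F^2}{\|Y\|}\ge\frac{a\,n^{3/2}}2.$$

By (6), $C\asymp N^{3/2-\beta}$. By (7), memory of this order is needed even when an error $\varepsilon\le1/N$ is allowed.

Now take any linear generator with $d\le N/64$ registers, and let $\Gamma'$ be its output covariance. Its block corresponding to $Y$ has rank at most $d<n/8$. Therefore

$$\|\Gamma-\Gamma'\|_F^2\ge\|Y\|_F^2-d\,\|Y\|^2\ge a^2n^2/2\asymp N^{2-2\beta}.$$

Such a generator is never exact. Furthermore, the total variation distance between the two centered Gaussians is at least [20]

$$\tfrac1{100}\min\{1,\|\Gamma^{-1/2}\Gamma'\Gamma^{-1/2}-I\|_F\}.$$

For $\beta<1$ and large $N$, its error is therefore at least $1/100$.

For example, take $\beta=2/3$. Every linear generator of (27) with error below $1/100$ needs more than $N/64$ real registers. Our exact generator needs $O(N^{5/6}\log N)$ bits. The explicit one needs $O(N^{5/6}\log^2N)$ bits for any inverse polynomial error.

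### B. Diffusion with a suppressed final displacement

Let $N=kn$ with $n\ge2$, and for $0\le t<N$ take

$$\gamma(t)=\delta_{t,0}-\frac{0.99}{n}\,\mathbf 1_{k\mid t}.$$

This noise consists of the interleaved steps of $k$ independent particles over $n$ rounds. The final displacement of each particle has variance $n/100$. The eigenvalues of $\Gamma$ are $1$ and $1/100$. A particle that has made $j$ steps contributes $0.99\sqrt{j(n-j)}/n$ to $\|\Xi_t\|_1$, so (6) gives $k/3\le C\le50k$. We show that

$$M\ge\frac k6(J-9),\qquad J=\lfloor\log_{100}(n/2)\rfloor. \tag{28}$$

The idea of adding information over time scales comes from the coin problem in data streams [21].

Take an exact generator with memory $M'$, and let $T_j=S_{jk}$. Let $Z_{ab}\in\mathbb R^k$ be the displacement during the rounds $(a,b]$. For each of the $J$ scales $h=1,100,\dots,100^{J-1}$, put $w=100h\le n/2$. For $0\le a\le n-w$, put $b=a+w$ and $Y_{a,h}=Z_{a+h,b-h}$.

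Fix a scale, and consider the windows $(a,b]$ with $a$ in one residue class modulo $w$. Given the states at all their endpoints, the displacements in these windows and in the leftover end pieces are independent. The conditional law of each window depends only on its own two endpoint states. The mean conditional variances per particle therefore sum to at most $n/100$.

There are $w$ residue classes and at least $n/2$ values of $a$. Averaged over $a$, the mean conditional variance per particle of $Z_{ab}$ given $(T_a,T_b)$ is thus at most $w/50$.

Each component of $Z_{ab}-Y_{a,h}$ has variance at most $2h=w/50$. The corresponding average for $Y_{a,h}$ is then at most $0.08\,w$. Unconditionally, its components are independent Gaussians of variance at least $0.49\,w$. The Gaussian entropy bound and Jensen's inequality give

$$\sum_a\mathcal I(Y_{a,h};T_a,T_b)\ge\frac n2\cdot\frac k2\log\frac{0.49}{0.08}\ge\frac{nk}3. \tag{29}$$

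Split each term as $\mathcal I(Y_{a,h};T_a)+\mathcal I(Y_{a,h};T_b|T_a)$, and sum over the scales.

For fixed $a$, the vectors $Y_{a,h}$ involve disjoint sets of rounds. Divide each by the square root of its number of rounds. For one particle their covariance is then the identity minus a rank one term, with diagonal at most $1$ and determinant at least $1/100$. The sum of their differential entropies thus exceeds their joint entropy by at most $(k/2)\log100<3k$. Consequently

$$\sum_h\mathcal I(Y_{a,h};T_a)\le H(T_a)+3k.$$

For fixed $b$, the Markov property gives

$$\mathcal I(Y_{a,h};T_b|T_a)\le\mathcal I(T_{b-h};T_b|T_a)=H(T_b|T_{b-100h})-H(T_b|T_{b-h}).$$

The sum over scales telescopes and is at most $H(T_b)$.

Summing (29) over scales now yields $Jnk/3\le n(2M'+3k)$, which is (28). For $\log N\le k\le\sqrt N$ and large $N$, it follows that $M\asymp C\log N$ with absolute constants. The upper bound in (2) is attained.

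The lower bound is attained as well. For even $N$, the correlation $\gamma(t)=\delta_{t,0}+\frac12\delta_{t,N/2}$ describes $N/2$ independent pairs, and $C\asymp N$. Each pair can be generated from a shared variable of bounded entropy [12], so $M\asymp C$.

## IV. Summary and Conclusions

The memory needed to generate a Gaussian noise is governed by the common information $C$ between its past and its future. For $C\ge\log N$, Eq. (2) determines it within a factor $O(\log N)$ for every covariance, and both ends of this range occur. For correlations bounded by $t^{-\beta}$, with $1/2<\beta<3/2$ and a spectrum bounded away from zero, the worst case is $N^{3/2-\beta}$ up to one logarithm. Linear methods can need of order $N$ real registers for the same noises.

These results concern the memory kept for each trajectory. The explicit algorithm is slower than the fast Fourier transform and uses shared tables, and we claim no time bound for the exact generator. The constants have not been optimized and no numerical tests are reported. As in the spectral method, $N$ is chosen in advance. It remains open whether the additive $\log^2N$ in (2) can be lowered, and whether nearly minimal memory can be combined with nearly linear running time.
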